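\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\moore}[1]{\mathsf{C}_{#1}}
\newcommand{\hyper}{\mathsf{h}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\twist}{\mathrm{twist}}

\begin{document}

\title{A remark on motivic Moore spectra of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of R\"ondigs, the cone of the square of any element in the
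  motivic stable stems carries a unital multiplication. A short proof is
  given, based on a single application of the octahedral axiom. It applies
  in every bidegree and over every base, and it extends to all higher powers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An element $a$ of a commutative ring $R$ acts as zero on $R/a$. For the cone
$\moore{\alpha}$ of a map $\alpha$ between spheres, the analogous property is
equivalent to the existence of a unital multiplication, and it may fail. The
topological Moore spectrum $\sphere/n$ has it precisely when
$n\not\equiv 2 \bmod 4$; see \cite{oka}. It never fails for squares: for every
endomorphism $\alpha\colon \Sigma^{s,w}\unit\to\unit$ of the motivic sphere
spectrum, $\moore{\alpha^2}$ admits a unital multiplication. This is the
general existence theorem \cite[Theorem 5.3]{roendigs} in R\"ondigs' article
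on motivic Moore spectra, where the topological case is attributed to Gray
\cite[Theorem 10]{gray}. The purpose of this note is to prove it in a simpler
way.

Earlier arguments pass through a quadratic construction on $\alpha$.
Following Toda \cite{toda}, the proof in \cite{roendigs} considers the set of
maps from the top cell to the bottom cell of $\moore{\alpha}$ which induce
$\alpha\wedge\moore{\alpha}$. It requires a formula for the behavior of these
sets under smash products, and it requires them to be nonempty. The latter
can fail, as Example~\ref{ex:nu} shows. For classes of even degree in an
$\mathbb{E}_3$-ring, Burklund expresses the obstruction through the power
operation $Q_1$ and treats squares by its Cartan formula
\cite[Theorem 1.4 and its footnote]{burklund}.

The argument given here uses no such construction, and makes no distinction
between even and odd degrees. With suspensions and signs left out, it reads
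as follows. Multiplication by $\alpha$ on $\moore{\alpha}$ is the projection
to the top cell followed by some map $\gamma$. There is a scalar $\phi$ with
\[ \phi\cdot\alpha^2=0 \qquad\text{and}\qquad
   \phi\cdot\gamma\alpha=\gamma\alpha. \]
By the octahedral axiom, multiplication by $\alpha^2$ on $\moore{\alpha^2}$
factors through $\gamma\alpha$. It is therefore both annihilated and fixed by
$\phi$, hence zero.

The map $\gamma$, the scalar $\phi$, and the relation $\phi\alpha^2=0$ are
taken from the proof in \cite{roendigs}. The octahedron of a product is a
standard tool, used for example in \cite[Section 2]{kls} to show that elements
annihilating their own cones are closed under products. What is added here is
the second displayed equation and the factorization through $\gamma\alpha$.
Both are established in Section~\ref{sec:cones}, after notation is set up in
Section~\ref{sec:preliminaries}. The theorem is deduced in
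Section~\ref{sec:multiplications}. Section~\ref{sec:examples} is not needed
for its proof. It treats higher powers, and recovers the multiplications on
$\moore{\eta^\ell}$ and $\moore{n_\varepsilon}$ whose existence is asserted in
\cite[Lemmas 5.5 and 5.7]{roendigs}, without computing any motivic stable
stem. The nonexistence results and the computations of homotopy groups and
slices in \cite{roendigs} are neither used nor revisited.

\section{Preliminaries on scalars and twists}
\label{sec:preliminaries}

All maps are taken in the motivic stable homotopy category $\SH(S)$ of a base
scheme $S$. It is a triangulated category with a symmetric monoidal product
$\wedge$, exact in each variable, with unit $\unit$ and suspension
$\Sigma=-\wedge S^{1,0}$. Nothing else about $\SH(S)$ enters the proof of
Theorem~\ref{thm:square}. Elements of the commutative ring
$\pi_{0,0}\unit=[\unit,\unit]$ are called \emph{scalars}. They act on all
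groups of maps, composition and smash product are bilinear for this action,
and every endomorphism of a $\wedge$-invertible object is multiplication by a
unique scalar.

Fix a map $\alpha\colon L\to\unit$, where $L$ is $\wedge$-invertible, for
example $L=\Sigma^{s,w}\unit$. The exact functor $L\wedge -$ is abbreviated to
$L$, and $L\Sigma$ is identified with $\Sigma L$ by associativity. Thus
$\alpha^2=\alpha\wedge\alpha=\alpha\circ L\alpha\colon L^2\to\unit$.
Multiplication by $\alpha$ on an object $\E$ is the map
$\alpha_\E:=\alpha\wedge\E\colon L\E\to\E$. It is natural, that is,
\begin{equation}\label{eq:natural}
  f\circ\alpha_\E=\alpha_\F\circ Lf \qquad\text{for every } f\colon\E\to\F.
\end{equation}
The twist on $L\wedge L$ is a scalar $\sigma$ with $\sigma^2=1$, and
$\alpha\wedge L=\sigma\cdot(L\wedge\alpha)$. Consequently
\begin{equation}\label{eq:twist}
  \alpha_{L\E}=\sigma\cdot L\alpha_\E,\qquad
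  \alpha_{\Sigma L}=\sigma\cdot\Sigma L\alpha,\qquad
  \alpha_{\Sigma L^2}=\Sigma L^2\alpha.
\end{equation}

\section{Two properties of cones}
\label{sec:cones}

The motivic Moore spectra $\C=\moore{\alpha}$ and $\D=\moore{\alpha^2}$ are
defined by distinguished triangles
\[ L\xrightarrow{\alpha}\unit\xrightarrow{c}\C\xrightarrow{d}\Sigma L
   \qquad\text{and}\qquad
   L^2\xrightarrow{\alpha^2}\unit\xrightarrow{c'}\D\xrightarrow{d'}\Sigma L^2. \]
Since $\alpha_\C\circ Lc=c\circ\alpha=0$, one may choose a map
$\gamma\colon\Sigma L^2\to\C$ with
\begin{equation}\label{eq:gamma}
  \alpha_\C=\gamma\circ Ld.
\end{equation}
The product written $\gamma\alpha$ in the introduction is
\[ \chi:=\gamma\circ\alpha_{\Sigma L^2}=\gamma\circ\Sigma L^2\alpha
   \colon\Sigma L^3\to\C. \]

\begin{lemma}\label{lem:scalar}
  There is a scalar $\phi$ with $\phi\cdot\alpha^2=0$ and
  $\phi\cdot\chi=\chi$.
\end{lemma}

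\begin{proof}
  Equations \eqref{eq:gamma}, \eqref{eq:natural} and \eqref{eq:twist} give
  \begin{equation}\label{eq:top-cell}
    d\circ\gamma\circ Ld=d\circ\alpha_\C=\alpha_{\Sigma L}\circ Ld
    =\sigma\cdot L(\Sigma\alpha\circ d)=0.
  \end{equation}
  Hence $d\circ\gamma$ is the composite of $\Sigma L\alpha$ and an
  endomorphism of $\Sigma L$. In other words,
  $d\circ\gamma=\phi\cdot\Sigma L\alpha$ for a scalar $\phi$. Then
  $\phi\cdot\Sigma(\alpha^2)=\Sigma\alpha\circ d\circ\gamma=0$, and
  \eqref{eq:natural} and \eqref{eq:gamma} show that
  \[ \chi=\alpha_\C\circ L\gamma=\gamma\circ L(d\circ\gamma)
     =\phi\cdot\gamma\circ\Sigma L^2\alpha=\phi\cdot\chi. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:factor}
  The map $\alpha^2\wedge\D$ is a composite
  $L^2\D\to\Sigma L^4\xrightarrow{L\chi}L\C\to\D$.
\end{lemma}

\begin{proof}
  The octahedral axiom for $\alpha^2=\alpha\circ L\alpha$ gives a
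  distinguished triangle
  \[ L\C\xrightarrow{\lambda}\D\xrightarrow{\rho}\C\to\Sigma L\C
     \qquad\text{with}\qquad
     d'\circ\lambda=Ld,\quad d\circ\rho=\Sigma L\alpha\circ d'. \]
  By \eqref{eq:natural}, \eqref{eq:twist} and \eqref{eq:gamma},
  \[ \alpha_\D\circ L\lambda=\sigma\lambda\circ L\alpha_\C
     =\sigma\lambda\circ L(\gamma\circ d')\circ L\lambda. \]
  The difference $\alpha_\D-\sigma\lambda\circ L(\gamma\circ d')$ thus
  vanishes on $L\lambda$, so there is a map $t\colon L\C\to\D$ with
  \begin{equation}\label{eq:decomposition}
    \alpha_\D=\sigma\lambda\circ L(\gamma\circ d')+t\circ L\rho.
  \end{equation}
  The two maps $\gamma\circ d'$ and $\rho$ from $\D$ to $\C$ agree after
  multiplication by $\alpha$:
  \begin{align*}
    \gamma\circ d'\circ\alpha_\D
      &=\gamma\circ\alpha_{\Sigma L^2}\circ Ld'=\chi\circ Ld',\\
    \rho\circ\alpha_\D
      &=\alpha_\C\circ L\rho=\gamma\circ L(d\circ\rho)=\chi\circ Ld'.
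  \end{align*}
  Precomposing \eqref{eq:decomposition} with $L\alpha_\D$ therefore yields
  \[ \alpha^2\wedge\D=\alpha_\D\circ L\alpha_\D
     =(\sigma\lambda+t)\circ L\chi\circ L^2d'. \qedhere \]
\end{proof}

\section{Multiplications}
\label{sec:multiplications}

Let $\E$ be the cone of a map $\beta\colon M\to\unit$, with canonical map
$i\colon\unit\to\E$. A \emph{multiplication} on $\E$ is a map
$\E\wedge\E\to\E$ whose composites with both $i\wedge\E$ and $\E\wedge i$ are
the identity. The following criterion is well known; compare
\cite[Lemma 5.1]{roendigs} and the discussion after it.

\begin{lemma}\label{lem:criterion}
  If $\beta\wedge\E=0$, then $\E$ admits a multiplication.
\end{lemma}

\begin{proof}
  The map $i\wedge\E$ follows $\beta\wedge\E=0$ in a distinguished triangle,
  so it has a retraction $\mu$. The map $f=\id_\E-\mu\circ(\E\wedge i)$
  satisfies $f\circ i=i-\mu\circ(i\wedge i)=0$. Set
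  \[ \mu'=\mu+\mu\circ\twist\circ(f\wedge\E). \]
  Then $\mu'\circ(i\wedge\E)=\id_\E$ because $f\circ i=0$, and
  \[ \mu'\circ(\E\wedge i)=(\id_\E-f)+\mu\circ(i\wedge\E)\circ f=\id_\E.
     \qedhere \]
\end{proof}

\begin{theorem}[Gray, R\"ondigs]\label{thm:square}
  For all $s,w\in\ZZ$ and every map $\alpha\colon\Sigma^{s,w}\unit\to\unit$
  in $\SH(S)$, the motivic Moore spectrum $\moore{\alpha^2}$ admits a
  multiplication.
\end{theorem}

\begin{proof}
  The scalar $\phi$ of Lemma~\ref{lem:scalar} fixes $\chi$, hence by
  Lemma~\ref{lem:factor} it fixes $\alpha^2\wedge\D$. Thus
  $\alpha^2\wedge\D=(\phi\cdot\alpha^2)\wedge\D=0$, and
  Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Higher powers and examples}
\label{sec:examples}

Say that $\beta$ \emph{annihilates} $\E$ if $\beta\wedge\E=0$. Equations
\eqref{eq:gamma} and \eqref{eq:top-cell} contain the familiar fact that
$\alpha^2$ annihilates $\C=\moore{\alpha}$:
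\begin{equation}\label{eq:square-on-cone}
  \alpha^2\wedge\C=\alpha_\C\circ L\alpha_\C
  =\gamma\circ L(d\circ\alpha_\C)=0.
\end{equation}

\begin{proposition}\label{prop:powers}
  For every $\ell\geq 2$, the map $\alpha^\ell$ annihilates
  $\moore{\alpha^\ell}$. Hence $\moore{\alpha^\ell}$ admits a multiplication.
\end{proposition}

\begin{proof}
  The case $\ell=2$ was settled in the proof of Theorem~\ref{thm:square}.
  Assume the statement for some $\ell\geq2$. Let $\E=\moore{\alpha^{\ell+1}}$,
  with projection $p\colon\E\to\Sigma L^{\ell+1}$. The octahedral axiom for
  $\alpha^\ell\circ L^\ell\alpha$ gives a distinguished triangle starting with
  $L^\ell\C\xrightarrow{\lambda}\E\xrightarrow{\rho}\moore{\alpha^\ell}$,
  where $p\circ\lambda=L^\ell d$. Since
  \[ \alpha_\E\circ L\lambda=\sigma^\ell\lambda\circ L^\ell\alpha_\C
     =\sigma^\ell\lambda\circ L^\ell\gamma\circ Lp\circ L\lambda, \]
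  one has $\alpha_\E=\sigma^\ell\lambda\circ L^\ell\gamma\circ Lp+t\circ L\rho$
  for some map $t$. So $\alpha_\E$ factors through
  $L^\ell\C\vee L\moore{\alpha^\ell}$, which is annihilated by $\alpha^\ell$
  according to \eqref{eq:square-on-cone} and the induction hypothesis. It
  follows that $\alpha^{\ell+1}\wedge\E=\alpha^\ell\wedge\alpha_\E=0$.
\end{proof}

For the algebraic Hopf map $\eta$, Proposition~\ref{prop:powers} gives a
multiplication on $\moore{\eta^\ell}$ whenever $\ell\geq2$. For a second
family, let $\varepsilon=-\langle-1\rangle$ and $\hyper=1-\varepsilon$, and
set $n_\varepsilon=\sum_{k=0}^{n-1}(-\varepsilon)^k$ for $n>0$. The relation
$\varepsilon^2=1$ implies $\hyper^2=2\hyper$, $(2m)_\varepsilon=m\hyper$, and
$(2m+1)_\varepsilon=1+m\hyper$.

\begin{proposition}\label{prop:nepsilon}
  If $n\not\equiv2\bmod4$, then $\moore{n_\varepsilon}$ admits a
  multiplication.
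\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:criterion}, it suffices to show that $n_\varepsilon$
  annihilates its cone. An odd integer $q$ has this property: the groups
  $\pi_0\sphere=\ZZ$ and $\pi_1\sphere=\ZZ/2$ give
  $[\sphere/q,\sphere/q]\cong\ZZ/q$, and $\moore{q}$ is the image of
  $\sphere/q$ under the exact functor $\SH\to\SH(S)$. For scalars $a$ and $b$,
  consider the distinguished triangle
  \begin{equation}\label{eq:product}
    \moore{b}\xrightarrow{\lambda}\moore{ab}\xrightarrow{\rho}\moore{a}
    \xrightarrow{\delta}\Sigma\moore{b}.
  \end{equation}
  If $a$ and $b$ annihilate their cones, then $a\cdot\id_{\moore{ab}}$ factors
  through $\lambda$, and so $ab$ annihilates $\moore{ab}$. For $n=2^rq$ with
  $r\geq2$ and $q$ odd, this applies to $n_\varepsilon=q\hyper^r$ by
  Proposition~\ref{prop:powers}.

  For $n=2m+1$, take $a=n_\varepsilon=1+m\hyper$ and $b=n-m\hyper$. Then
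  $(1-a)(1-b)=0$ and $ab=n$. By \eqref{eq:square-on-cone}, the scalar $1-a$
  acts invertibly on $\moore{a}$, so $b$ acts on $\moore{a}$ as the identity.
  As $b^2$ annihilates $\moore{b}$, the map $\delta=b^2\delta$ in
  \eqref{eq:product} is zero. Hence $\moore{a}$ is a retract of $\moore{n}$,
  and $a\cdot\id_{\moore{a}}=ab\cdot\id_{\moore{a}}=n\cdot\id_{\moore{a}}=0$.
\end{proof}

The last step of the proof of \cite[Theorem 5.3]{roendigs} asserts that
$\alpha_\C=c\circ A\circ Ld$ for some $A\colon\Sigma L^2\to\unit$, that is,
that $\gamma$ can be chosen with $d\circ\gamma=0$. This is not possible in
general, which is why Lemma~\ref{lem:scalar} keeps the scalar $\phi$.

\begin{example}\label{ex:nu}
  In the topological stable homotopy category, let $\alpha\in\pi_3\sphere$ be
  the second Hopf map. Take cohomology with coefficients in $\FF_3$. A
  generator $x\in H^0(\C)$ satisfies $P^1x\neq0$, so the Cartan formula gives
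  \[ P^1P^1(x\otimes x)=2\,P^1x\otimes P^1x\neq0
     \quad\text{in } H^8(\C\wedge\C). \]
  Suppose that $\alpha_\C=c\circ A\circ Ld$ with $A\in\pi_7\sphere$, and let
  $\F$ be the cone of $c\circ A$. Since $\C\wedge\C$ is the cone of
  $\alpha_\C$, there is a map $\C\wedge\C\to\F$ under $\C$, and it induces an
  isomorphism on $H^0$. Collapsing the bottom cell of $\F$ leaves
  $\Sigma^4\sphere\vee\Sigma^8\sphere$, so $P^1$ vanishes on $H^4(\F)$. Then
  $P^1P^1$ vanishes on $H^0(\F)$ and hence on $H^0(\C\wedge\C)$, a
  contradiction. By complex realization, no such $A$ exists for the image of
  $\alpha$ in $\pi_{3,0}\unit$ over $\mathbb{C}$ either.
\end{example}

\begin{thebibliography}{9}

\bibitem{burklund}
R.~Burklund, \emph{Multiplicative structures on Moore spectra},
arXiv:2203.14787.

\bibitem{gray}
B.~Gray, \emph{Operations on two-cell complexes}, Proceedings of the Advanced
Study Institute on Algebraic Topology (Aarhus, 1970). Quoted after
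\cite{roendigs}.

\bibitem{kls}
A.~Kekkou, J.~C. Letz, and M.~Stephan, \emph{Regular sequences for
triangulated categories}, arXiv:2509.09941.

\bibitem{oka}
S.~Oka, \emph{Multiplications on the Moore spectrum}, Mem. Fac. Sci. Kyushu
Univ. Ser. A \textbf{38} (1984), 257--276.

\bibitem{roendigs}
O.~R\"ondigs, \emph{Remarks on motivic Moore spectra}, arXiv:1910.00834. All
references are to the arXiv version.

\bibitem{toda}
H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Annals of
Mathematics Studies, vol.~49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
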